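\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mrem}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Failure of the half space Liouville theorem and of a priori estimates for stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a stable operator of order $0<\alpha<2$, and consider
$$
Lu=u^p \ \mbox{ in } \R^n_+, \qquad u=0 \ \mbox{ outside } \R^n_+ .
$$
For the fractional Laplacian there is no bounded positive solution when $1<p\le\frac{n+\alpha}{n-\alpha}$, and the a priori estimates on bounded domains rest on this fact. We show that both the Liouville theorem and the estimates are false for general stable operators. For every $\alpha$ we construct non-symmetric stable operators, arbitrarily close to $(-\Delta)^{\alpha/2}$, for which bounded positive solutions exist for all $p\ge p^*$, where $p^*$ is explicit and strictly subcritical. In the whole space, the same operators admit positive solutions if and only if $n-1>\alpha$ and $p\ge\frac{n-1+\alpha}{n-1-\alpha}$. The proofs use an explicit Green's function and a method of moving planes in integral forms for kernels without reflection symmetry.
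\end{abstract}

\section{Introduction}

Let $0<\alpha<2$ and $n\ge2$. By a {\em stable operator} of order $\alpha$ we mean an operator
\begin{equation}\label{stable}
\mathcal Lu(x)=\int_{\R^n}\big(u(x)-u(x-z)-z\cdot\nabla u(x)1_{\{|z|<1\}}\big)K(z)\,dz+\beta\cdot\nabla u(x),
\end{equation}
with $\beta\in\R^n$ and $C^{-1}\le|z|^{n+\alpha}K(z)\le C$, whose Fourier symbol is positively homogeneous of degree $\alpha$. It is {\em symmetric} if the symbol is real. The fractional Laplacian is a symmetric example, and $(-\Delta)^{1/2}+\beta\cdot\nabla$ with $\beta\ne0$ is a non-symmetric one. The operators $-\mathcal L$ generate strictly stable L\'evy processes, and they are the nonlocal counterparts of elliptic operators with constant coefficients. For their linear theory see \cite{RS} and, without symmetry, \cite{DRSV}.

This paper concerns the Dirichlet problem
\begin{equation}\label{hpde}
\left\{\begin{array}{ll}\mathcal Lu=u^p,& x\in\R^n_+=\{x_n>0\},\\ u=0,&x\notin\R^n_+,\end{array}\right.
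\end{equation}
with $p>1$, understood in the sense of distributions. We write
$$
p_k=\frac{k+\alpha}{k-\alpha}\ \mbox{ if }k>\alpha,\qquad p_k=\infty\ \mbox{ if }k\le\alpha,
$$
for the critical exponent in dimension $k$.

For the Laplacian, Gidas and Spruck \cite{GS} ruled out positive solutions up to the critical exponent. Combining this with the Liouville theorem in $\R^n$, they obtained a priori bounds for subcritical problems on bounded domains. Chen, Lin and Zou \cite{CLZ} later excluded bounded solutions for every $p>1$, and Dupaigne, Sirakov and Souplet \cite{DSS} excluded monotone ones. For $(-\Delta)^{\alpha/2}$, Chen, Fang and Yang \cite{CFY} proved non-existence for $1<p\le p_n$ under a weak growth condition, by passing to an integral equation. Fall and Weth \cite{FW} and Quaas and Xia \cite{QX} reached $p<p_{n-1}$ for bounded solutions; see also \cite{CGW}. The resulting a priori estimates can be found in \cite{CLL, BDGQ}.

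In the second order case, a linear change of variables turns any elliptic operator $\sum a_{ij}\partial_{ij}$ into the Laplacian. For this reason the estimates of \cite{GS} hold for general elliptic equations. Stable operators admit no such reduction. The half space results we know for anisotropic kernels concern supersolutions and stop at $p=\frac{2n+\alpha}{2n-\alpha}$, see \cite{BDG}. This leaves a basic question: {\em do the half space Liouville theorem and the subcritical a priori estimates hold for all stable operators?}

We show that the answer is no, in every neighborhood of the fractional Laplacian. Let
$$
0<\mu,\nu<1,\qquad \mu+\nu=\alpha,\qquad \eta=\frac{\nu-\mu}{\alpha},
$$
and let $L=L_{\mu,\nu}$ be the operator with symbol
\begin{equation}\label{symbol}
m=m_+^{\mu}\,m_-^{\nu},\qquad m_\pm(\xi)=(1\pm\eta)|\xi'|\pm i\xi_n,\qquad \xi=(\xi',\xi_n),
\end{equation}
where principal powers are taken. For $\mu=\nu$ this is $(-\Delta)^{\alpha/2}$. We prove in Section 2 that $L$ is always a stable operator, and that
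$$
\sup_{z\ne0}\big||z|^{n+\alpha}K(z)-C_{n,\alpha}\big|+|\beta|\to0\quad\mbox{ as }\mu\to\alpha/2,
$$
where $C_{n,\alpha}|z|^{-n-\alpha}$ is the kernel of the fractional Laplacian. We also compute the Green's function $G$ of $L$ in $\R^n_+$ and its fundamental solution $\Phi$. This leads to the integral equations
\begin{equation}\label{inth}
u(x)=\int_{\R^n_+}G(x,y)u^p(y)\,dy
\end{equation}
and
\begin{equation}\label{intw}
u(x)=\int_{\R^n}\Phi(x-y)u^p(y)\,dy .
\end{equation}
A {\em solution} of (\ref{inth}) or (\ref{intw}) is always nonnegative and bounded on bounded sets. Nothing is assumed at infinity. For bounded continuous functions, (\ref{inth}) is equivalent to (\ref{hpde}) with $\mathcal L=L$, and (\ref{intw}) is equivalent to $Lu=u^p$ in $\R^n$.

Set
$$
p^*=\frac{n+2\nu}{n-2\mu}.
$$
Then $p^*<p_n$ exactly when $\mu<\nu$. Our main result is the following.

\begin{mthm}\label{m1}
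Let $n\ge2$ and $\mu<\nu$. For every $p\ge p^*$, problem (\ref{hpde}) with $\mathcal L=L_{\mu,\nu}$ has a bounded continuous solution which is positive in $\R^n_+$.
\end{mthm}

This range contains an interval of subcritical exponents, the critical exponent, and all supercritical ones. In the whole space the threshold moves in the opposite direction, and we find it exactly.

\begin{mthm}\label{m2}
Let $n\ge2$, $\mu\ne\nu$ and $1<p<\infty$. Equation (\ref{intw}) has a positive solution if and only if $p\ge p_{n-1}$.
\end{mthm}

For example, let $n=3$, $\mu=1/4$ and $\nu=3/4$, so that the critical exponent is $2$. Positive solutions exist in the half space for all $p\ge9/5$, but in the whole space only for $p\ge3$. For the Laplacian and the fractional Laplacian the order is the reverse: bounded solutions are excluded in the half space for more exponents than in the whole space.

The subcritical solutions destroy the a priori estimates on bounded domains. Write $B_R^+=B_R(0)\cap\R^n_+$.

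\begin{mthm}\label{m3}
Let $n\ge3$, $\mu<\nu$ and $p^*\le p<p_n$. Let $\Omega$ be a bounded domain with $B_1^+\subset\Omega\subset\R^n_+$, for instance a smooth convex one. Then there are functions $0\le g_j\le C$ and bounded positive solutions $u_j$ of
$$
Lu_j=(u_j+g_j)^p\ \mbox{ in }\Omega,\qquad u_j=0\ \mbox{ outside }\Omega,
$$
such that $\sup_\Omega u_j\to\infty$. Here the problem is understood as an integral equation with the Green's operator of $L$ in $\Omega$.
\end{mthm}

Next we show that the sign of $\nu-\mu$ in Theorem \ref{m1} is essential, and that its range of exponents is optimal in the limit $\mu\to\alpha/2$.

\begin{mthm}\label{m4}
Let $n\ge3$. Equation (\ref{inth}) has no positive solution in either of the following cases:

(i) $\mu>\nu$ and $1<p\le p^*$;

(ii) $1<p<p_n$ and $|\nu-\mu|<\delta$, where $\delta>0$ depends on $n$, $\alpha$ and $p$.
\end{mthm}

Together with \cite{CFY}, Theorems \ref{m1} and \ref{m4} give

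\begin{mcor}
Let $n\ge3$. For $p=p_n$, equation (\ref{inth}) has a positive solution if and only if $\mu<\nu$. For a fixed $p>1$, non-existence holds for all $\mu$ near $\alpha/2$ if and only if $p<p_n$.
\end{mcor}

When $\alpha\le1$ and $p$ is large, the special form (\ref{symbol}) is not needed. Any lack of symmetry produces solutions.

\begin{mthm}\label{m5}
Let $\mathcal L$ be any non-symmetric stable operator of order $\alpha\le1$. Then there is a half space $\{x\cdot e>0\}$, $|e|=1$, in which the Dirichlet problem for $\mathcal Lu=u^p$ has a bounded continuous positive solution for all large $p$. For $\mathcal L=(-\Delta)^{1/2}+\beta\cdot\nabla$ this holds whenever $\beta\cdot e<0$ and
$$p\ge1+\frac{\pi}{\arctan|\beta\cdot e|}.$$
\end{mthm}

\begin{mrem}
i) For fixed $\mu<\nu$, we do not claim that $p^*$ is the smallest exponent for which (\ref{inth}) has a positive solution. By Lemma \ref{mass}, there is none for $p<\frac{n+\nu}{n-\mu}$.

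ii) Our operators are non-symmetric. The results say nothing about symmetric anisotropic kernels, or about the supercritical problem for $(-\Delta)^{\alpha/2}$ itself.
\end{mrem}

The proof of Theorem \ref{m1} runs the blow-up method backwards. Cut off the nonlinearity outside a half ball. In the variable $\log|x|$, the kernel of the equation is not even, but for $p\ge p^*$ it is skewed to one side. We move planes for such a kernel by using the inequalities at all earlier positions of the plane simultaneously, and we find that the truncated problem has no positive solution. Degree theory then forces a sequence of solutions of a perturbed problem to blow up. By Theorem \ref{m2}, the limit must live in a half space.

Several ingredients come from earlier work. Inverting an operator on a half space by factoring its symbol is the Wiener--Hopf method \cite{Es}. The point of (\ref{symbol}) is that the coefficients $1\pm\eta$ make the kernel $K$ positive. Moving planes in integral forms are due to Chen, Li and Ou \cite{CLO}, and were applied to the half space in \cite{CFY}. The degree argument is that of \cite{DLN}. Its use to obtain entire solutions from non-existence in a ball appears in \cite{LGZ}. In Theorem \ref{m2}, the odd part of $L$ dissipates energy as a time derivative would, so the statement resembles the parabolic theorem of Quittner \cite{Q}. Our proof bounds the measure of superlevel sets by the dissipation, as Guo, Ouyang and Xie \cite{GOX} do for the fully fractional heat equation.

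Section 2 treats the operators and their Green's functions. Section 3 contains the Liouville theorem in $\R^n$, and Section 4 the moving planes. Theorems \ref{m1}, \ref{m2} and \ref{m5} are proved in Section 5, and Theorems \ref{m3} and \ref{m4} in Section 6. Throughout,
$$
a=\frac{\alpha}{p-1},
$$
so that the equations are invariant under $u\mapsto\ell^au(\ell\,\cdot)$, and
\begin{equation}\label{dict}
p\ge p^*\iff 2a+2\mu\le n,\qquad\quad p<p_{n-1}\iff 2a+\alpha>n-1 .
\end{equation}
The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\section{The Operators and Their Green's Functions}

We shall also use (\ref{inth}) and (\ref{intw}) for $n=1$. In that case the primed variables are absent.

\subsection{The Kernel of $L$}

Let $P_h(z')=c_nh(h^2+|z'|^2)^{-n/2}$ be the Poisson kernel on $\R^{n-1}$. Its Fourier transform is $e^{-h|\xi'|}$, and $P_h\equiv1$ if $n=1$. For $0<\sigma<1$ put
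$$
k^\sigma_\pm(z)=\frac{|z_n|^{\sigma-1}}{\Gamma(\sigma)}\,P_{(1\pm\eta)|z_n|}(z')\,1_{\{\pm z_n>0\}} .
$$
For $X,Y>0$ we always write
$$
h=(1+\eta)X+(1-\eta)Y=\frac2\alpha(\nu X+\mu Y).
$$
The semigroup property of $P_h$ gives
\begin{equation}\label{conv}
k_+^\sigma*k_-^{\sigma'}(z)=\frac1{\Gamma(\sigma)\Gamma(\sigma')}\int_0^\infty X^{\sigma-1}Y^{\sigma'-1}P_h(z')\,dt,\quad X=t+z_n^+,\ Y=t+z_n^- .
\end{equation}
If $\sigma+\sigma'<n$, this function is continuous for $z\ne0$ and homogeneous of degree $\sigma+\sigma'-n$. The Fourier transforms of $k^\sigma_\pm$ and of (\ref{conv}) are $m_\pm^{-\sigma}$ and $m_+^{-\sigma}m_-^{-\sigma'}$. Indeed, $e^{-\delta|z_n|}k^\sigma_\pm$ is integrable with transform $(m_\pm+\delta)^{-\sigma}$, and we may let $\delta\to0$ by dominated convergence.

\begin{lem}\label{kernel}
Let $n\ge2$. Then $L$ is a stable operator. Its kernel is
\begin{equation}\label{K}
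K(z)=\frac{4\mu\nu\,n\,c_n}{\alpha\,\Gamma(1-\mu)\Gamma(1-\nu)}\int_0^\infty\frac{X^{-\mu}Y^{-\nu}\,h}{(h^2+|z'|^2)^{n/2+1}}\,dt ,
\end{equation}
with $X,Y$ as in (\ref{conv}). As $\mu\to\alpha/2$, $|z|^{n+\alpha}K(z)\to C_{n,\alpha}$ uniformly and $\beta\to0$.
\end{lem}

\pf Define $K$ by (\ref{K}). It is homogeneous of degree $-n-\alpha$. For $|z|=1$ the integrand is at most $C(t^{-\mu}+t^{-\nu})(1+t)^{-n-1}$. Hence $K$ is positive on the unit sphere and continuous there jointly in $z$ and $\mu$. Let
$$
\tilde m(\xi)=\int\big(1-e^{-iz\cdot\xi}-iz\cdot\xi\,1_{\{|z|<1\}}\big)K(z)\,dz .
$$
We show that $m-\tilde m$ is linear.

Since $\mu(1+\eta)=\nu(1-\eta)=2\mu\nu/\alpha$ and $m_++m_-=2|\xi'|$, we have
$$
\frac{\partial m}{\partial\xi_j}=\frac{4\mu\nu}{\alpha}\,\xi_j\,m_+^{\mu-1}m_-^{\nu-1},\qquad j<n .
$$
Thus the inverse Fourier transform $\Lambda$ of $m$ satisfies
$$
z_j\Lambda=\frac{4\mu\nu}\alpha\,\partial_j\big(k_+^{1-\mu}*k_-^{1-\nu}\big).
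$$
By (\ref{conv}), the right hand side equals $-z_jK$ away from the origin. The inverse transform of $\tilde m$ equals $-K$ there. So $\partial_j(m-\tilde m)$ is a polynomial for each $j<n$, and
$$m-\tilde m=\phi(\xi_n)+Q(\xi)$$
with $\phi$ continuous and $Q$ a polynomial vanishing for $\xi'=0$. Both $m$ and $\tilde m$ are even in $\xi'$ and are $o(|\xi|^2)$ at infinity. Therefore $Q=0$.

Now take a second difference in $\xi_n$ with a fixed step $s$, and let $|\xi'|\to\infty$. For $m$ this difference is $O(|\xi'|^{\alpha-2})$. For $\tilde m$ it is the Fourier transform of the integrable function $(2-2\cos sz_n)K(z)$, so it also tends to zero. Hence all second differences of $\phi$ vanish. Since $\phi(0)=0$ and $\phi(-\xi_n)=\overline{\phi(\xi_n)}$, we get $\phi=i\beta_n\xi_n$ with $\beta_n$ real. This proves (\ref{stable}). The last assertion follows from the continuity of $K$, $m$ and $\tilde m$ in $\mu$. \epf

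\begin{lem}\label{sign}
If $\mu<\nu$, then $\ -\mathrm{Re}\,\big(i\xi_n/m(\xi)\big)\ge c\,\xi_n^2\,|\xi|^{-\alpha-1}$ with $c>0$.
\end{lem}

\pf Both sides are even, so let $\xi_n>0$. Since $\eta>0$,
$$
-\arg m=\nu\arctan\frac{\xi_n}{(1-\eta)|\xi'|}-\mu\arctan\frac{\xi_n}{(1+\eta)|\xi'|}\ge(\nu-\mu)\frac{\xi_n}{|\xi|},
$$
and $-\arg m<\pi/2$. It remains to note that $-\mathrm{Re}(i\xi_n/m)=\xi_n|m|^{-1}\sin(-\arg m)$ and $|m|\asymp|\xi|^\alpha$. \epf

\subsection{The Green's Function}

For $x,y\in\R^n_+$ define
\begin{align}
G(x,y)&=\int_{\R^n_+}k^\mu_+(x-z)\,k^\nu_-(z-y)\,dz\nonumber\\
&=\frac1{\Gamma(\mu)\Gamma(\nu)}\int_0^{\min\{x_n,y_n\}}X^{\mu-1}Y^{\nu-1}P_h(x'-y')\,dt,\label{G1}
\end{align}
where now $X=x_n-t$ and $Y=y_n-t$. We set $G=0$ if $x$ or $y$ is outside $\R^n_+$, and write $Gf=\int G(\cdot,y)f(y)\,dy$. For $n>\alpha$ let $\Phi=k_+^\mu*k_-^\nu$, so that $\hat\Phi=1/m$.

The marginals of a Poisson kernel are Poisson kernels. So (\ref{G1}) shows that
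\begin{equation}\label{dummy}
\mbox{on functions of the last $k$ variables, $G$ acts as it does in dimension $k$.}
\end{equation}

For $q>0$ and $d\in\R$, let $X,Y>0$ be determined by
$$
X^\mu Y^\nu=q,\qquad Y-X=d,
$$
and let $h(q,d)$ be the corresponding value of $h$. For fixed $d$ we have $dq=\frac\alpha2hX^{\mu-1}Y^{\nu-1}dX$. Hence, with $c_0=2c_n/(\alpha\Gamma(\mu)\Gamma(\nu))$,
\begin{equation}\label{G2}
G(x,y)=c_0\int_0^{x_n^\mu y_n^\nu}\frac{dq}{\big(|x'-y'|^2+h(q,y_n-x_n)^2\big)^{n/2}} .
\end{equation}
The same integral over $(0,\infty)$ gives $\Phi(x-y)$. For $\mu=\nu$, (\ref{G2}) is the half space form of the classical formula in \cite{BGR}. Implicit differentiation gives
\begin{equation}\label{dh}
q\,h\,\frac{\partial h}{\partial q}=\frac{4XY}{\alpha},\qquad h\,\frac{\partial h}{\partial d}=(1-\eta)^2Y-(1+\eta)^2X .
\end{equation}

\begin{lem}\label{est}
The function $G$ is continuous off the diagonal and homogeneous of degree $\alpha-n$. With $\rho=|x-y|$,
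\begin{equation}\label{e0}
G(x,y)\le C\min\big\{x_n^\mu y_n^\nu\,\rho^{-n},\ (x_n^\mu y_n^\nu)^{1/2}\rho^{\alpha/2-n}\big\}.
\end{equation}
If $n>\alpha$, then also
\begin{equation}\label{e1}
G(x,y)\asymp\rho^{-n}\min\{x_n^\mu y_n^\nu,\rho^\alpha\},\qquad G(x,y)\le Cx_n^\mu\rho^{\nu-n},
\end{equation}
\begin{equation}\label{e2}
\Phi(z)\asymp|z|^{\alpha-n},\qquad|\nabla\Phi(z)|\le C|z|^{\alpha-n-1}.
\end{equation}
If in addition $|y-z|\ge2|x-z|$, and either $|y-z|\ge z_n$ or $|x-z|\le z_n/2$, then
\begin{equation}\label{e3}
G(x,y)\asymp(x_n/z_n)^\mu\,G(z,y).
\end{equation}
The constants are locally uniform in $\mu$.
\end{lem}

\pf We have $\min\{X,Y\}\le q^{1/\alpha}\le\max\{X,Y\}=\min\{X,Y\}+|d|$. Thus $h\asymp|d|+q^{1/\alpha}$, and the integrand in (\ref{G2}) is comparable to $(\rho+q^{1/\alpha})^{-n}$. Bounding this by $\rho^{-n}$ or by $\rho^{\alpha/2-n}q^{-1/2}$ gives (\ref{e0}). Integrating it gives the two-sided bounds in (\ref{e1}) and (\ref{e2}). The second bound in (\ref{e1}) follows because $y_n\le2\rho$ when $x_n\le\rho$. The gradient bound follows because $\partial h/\partial d$ is bounded, by (\ref{dh}).

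In (\ref{e3}) we have $|x-y|\asymp|z-y|$. Moreover, either $x_n,y_n,z_n\le2|y-z|$ or $x_n\asymp z_n$. In both cases (\ref{e1}) gives the claim. \epf

Let $n>\alpha$ and let $f\ge0$ be bounded on bounded sets, with $Gf$ finite. Splitting the integral into a near and a far part and using (\ref{e1}) and (\ref{e3}), we see that $Gf$ is continuous on $\R^n$. The same holds for $\Phi*f$. In particular, solutions are continuous, and they are either positive in their domain or identically zero.

\subsection{The Differential and the Integral Equations}

Let $n\ge2$. Let $Z_t$ be the L\'evy process generated by $-L$, and let $\tau_\Omega$ be its exit time from an open set $\Omega$; see \cite{Be} for the standard facts used here. Suppose that $u$ is bounded and continuous on $\R^n$, that $f$ is bounded and continuous on $\Omega$, and that $Lu=f$ in $\Omega$ in the sense of distributions. Then
\begin{equation}\label{dynkin}
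u(x)=\E_x\,u(Z_{t\wedge\tau_\Omega})+\E_x\int_0^{t\wedge\tau_\Omega}f(Z_s)\,ds,\qquad x\in\Omega .
\end{equation}
To see this, apply Dynkin's formula to mollifications of $u$ in an open set $D\Subset\Omega$. Then remove the mollification, and let $D\uparrow\Omega$ using the quasi-left-continuity of $Z$. The Green's operator of $\Omega$ is $f\mapsto\E_x\int_0^{\tau_\Omega}f(Z_s)\,ds$.

\begin{pro}\label{equiv}
Let $u\ge0$ be bounded and continuous on $\R^n$, $n\ge2$. Then $u$ satisfies (\ref{inth}) if and only if it satisfies (\ref{hpde}) with $\mathcal L=L$. It satisfies (\ref{intw}) if and only if $Lu=u^p$ in $\R^n$.
\end{pro}

\pf Let $\varphi\in C_0^\infty(\R^n)$. The adjoint $L^*$ has symbol $\bar m$, and $|L^*\varphi|\le C(1+|x|)^{-n-\alpha}$. Since $\hat\Phi=1/m$,
$$\int\Phi(x-y)L^*\varphi(x)\,dx=\varphi(y).$$
Now let $\varphi$ be supported in $\R^n_+$. The function $\psi(z)=\int k_+^\mu(x-z)L^*\varphi(x)\,dx$ has Fourier transform $\bar m_-^{\,\nu-1}\,\bar m_-\hat\varphi$. So it is the convolution of $k_-^{1-\nu}(-\,\cdot)$ with $\big((1-\eta)(-\Delta_{x'})^{1/2}+\partial_n\big)\varphi$. Both factors are supported in $\{z_n\ge0\}$, hence so is $\psi$. Since
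$$
\Phi(x-y)-G(x,y)=\int_{\{z_n<0\}}k_+^\mu(x-z)k_-^\nu(z-y)\,dz,
$$
we obtain $\int G(x,y)L^*\varphi(x)\,dx=\varphi(y)$. By Fubini's theorem, $L(Gf)=f$ in $\R^n_+$ whenever $f\ge0$ and $Gf$ is bounded. Thus (\ref{inth}) implies (\ref{hpde}).

For the converse, let $S_t$ be the semigroup of $Z$ killed on leaving $\R^n_+$. If $u$ vanishes outside $\R^n_+$, then (\ref{dynkin}) reads $u=S_tu+\int_0^tS_sf\,ds$. First apply this to $Gf$, with $f\ge0$ continuous and compactly supported in $\R^n_+$. This function tends to zero at infinity, and $|Z_t|\to\infty$ in probability by scaling. Hence $G=\int_0^\infty S_s\,ds$. Next apply it to a solution $u$ of (\ref{hpde}). Then $S_tu$ is nonincreasing in $t$, and by Jensen's inequality
$$\int_0^\infty(S_tu)^p\,dt\le\int_0^\infty S_t(u^p)\,dt\le u .$$
So $S_tu\to0$ and $u=G(u^p)$. The proof in $\R^n$ is the same, without killing. \epf

\section{The Liouville Type Theorem in $\R^n$}

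\subsection{Limits of Rescaled Solutions}

For $0<T<\infty$ let $G_T(x,y)=G(x+Te_n,y+Te_n)$, the Green's function of $\{x_n>-T\}$. Let $G_\infty(x,y)=\Phi(x-y)$.

\begin{lem}\label{compact}
Let $n>\alpha$, $T_j\in(0,\infty]$, $f_j\ge0$ and $v_j=G_{T_j}f_j$, with $v_j(0)=1$. Assume that there is a constant $M$ such that, on every fixed ball, $v_j\le M$ for large $j$ and $f_j-v_j^p\to0$ uniformly. Then along a subsequence $T_j\to T\in(0,\infty]$ and $v_j\to v$ pointwise, where
$$
v=G_T(v^p),\qquad v(0)=1,\qquad 0\le v\le M .
$$
The same holds if $G_{T_j}$ is formed with parameters $\mu_j\to\mu$ and $\nu_j=\alpha-\mu_j$.
\end{lem}

\pf Suppose $T_j\le1$. Split the integral for $v_j(0)$ at $|y-e_n|=2$. By (\ref{e1}) and (\ref{e3}),
$$1\le CT_j^{\mu_j}\big(1+v_j(e_n)\big).$$
So $T_j$ stays away from zero. Pass to a subsequence such that $T_j\to T$, $f_j\rightharpoonup f$ weakly$^*$ in $L^\infty$ on each ball, and
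$$
\omega(R)=\lim_j\int_{|y|>R}G_{T_j}(0,y)f_j(y)\,dy
$$
exists for all positive integers $R$. Let $\omega=\lim_{R\to\infty}\omega(R)$. We claim that $\omega=0$.

If $T<\infty$, then (\ref{e3}) gives $M\ge c\,(1+x_n/T)^\mu\omega$ for all $x_n>0$, so $\omega=0$. If $T=\infty$, then (\ref{e2}) and (\ref{e3}) give $\liminf v_j(x)\ge c\,\omega$ for every $x$, with $c$ independent of $x$. Fatou's lemma yields $1\ge(c\,\omega)^p\int\Phi$. Since $\int\Phi=\infty$, again $\omega=0$.

Fix $x$. By the same comparisons, the contribution of $\{|y|>R\}$ to $v_j(x)$ has upper limit at most $C_x\omega(R)$ for large $R$. By (\ref{G2}) and dominated convergence, $G_{T_j}(x,\cdot)\to G_T(x,\cdot)$ in $L^1(B_R)$. Hence $v_j(x)\to v(x):=G_Tf(x)$, and then $f=v^p$. \epf

We use this lemma with the doubling argument of \cite{PQS}. Let $u$ be a solution, write $\ell(x)=u(x)^{-1/a}$, and let $u(z)>0$ and $j\ge1$. Then there is a point $x_j$ such that, with $\ell_j=\ell(x_j)$,
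\begin{equation}\label{doubling}
\ell_j\le\ell(z),\qquad|x_j-z|\le2j\ell(z),\qquad u\le2^au(x_j)\ \mbox{ in }B_{j\ell_j}(x_j).
\end{equation}
Indeed, start at $z$, and whenever the last inequality fails, move to a point where it fails. Each move at least halves $\ell$, so the process stays in a bounded set and must stop. The functions
\begin{equation}\label{resc}
v_j(y)=\ell_j^a\,u(x_j+\ell_jy)
\end{equation}
satisfy the hypotheses of Lemma \ref{compact} with $M=2^a$. Here $u$ and $z$ may depend on $j$.

\subsection{Non-existence for $p<p_{n-1}$}

We need the following known result.

\begin{pro}[Li \cite{Li}]\label{li}
Let $k>\alpha$ and $1<p<p_k$. Every bounded nonnegative solution of $w(x)=\int_{\R^k}|x-y|^{\alpha-k}w^p(y)\,dy$ vanishes identically.
\end{pro}

Observe that
\begin{equation}\label{marg}
\int_\R\Phi(z',t)\,dt=c\,|z'|^{\alpha-(n-1)}\quad\mbox{ if }n-1>\alpha,
\end{equation}
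and that this integral is infinite if $n-1\le\alpha$. So for $p<p_{n-1}$, a bounded solution of (\ref{intw}) which is independent of $x_n$ is zero.

\begin{thm}\label{whole}
Let $n\ge1$, $n>\alpha$, $\mu\ne\nu$ and $1<p<p_{n-1}$. Then every solution of (\ref{intw}) is zero.
\end{thm}

\pf The reflection $x_n\mapsto-x_n$ exchanges $\mu$ and $\nu$, so we may assume $\mu<\nu$. By (\ref{doubling}) and Lemma \ref{compact}, we may assume that $u$ is bounded. Put
$$
f=u^p,\qquad E(R)=\int_{B_R}u^{p+1},\qquad\kappa=2a+\alpha-(n-1)>0 .
$$
Fix $\psi\in C_0^\infty(B_1)$ with $\int\psi=1$, let $\psi_r=r^{-n}\psi(\cdot/r)$, and define
$$
D_u(x,R)=\int_0^R\int_{B_R(x)}|\partial_n(\psi_r*f)|^2\,dy\;r^\alpha\,dr .
$$
If $v(y)=\ell^au(x+\ell y)$, then $D_v(0,R)=\ell^\kappa D_u(x,\ell R)$.

\medskip
\emph{Step 1.} We show that
\begin{equation}\label{diss}
D_u(0,2R)\le\frac CR\,E(5R).
\end{equation}

First, $u$ is Lipschitz continuous. Using a smooth cut-off near the origin, write $\Phi=\Phi_1+\Phi_2$ with $p\|u\|_\infty^{p-1}\|\Phi_1\|_{L^1}\le\frac12$ and $|\nabla\Phi_2|\le C\Phi$. Then
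$$\|u(\cdot+e)-u\|_\infty\le\tfrac12\|u(\cdot+e)-u\|_\infty+C|e|\,\|u\|_\infty$$
for every vector $e$.

Let $0\le\zeta\le1$ be smooth, equal to $1$ in $B_{4R}$ and supported in $B_{5R}$, with $|\nabla\zeta|\le C/R$. Let $g=\zeta f$. Then
$$
\Phi*g(x)=\zeta(x)u(x)+\int\Phi(x-y)\big(\zeta(y)-\zeta(x)\big)f(y)\,dy .
$$
By (\ref{e2}), the $x$-gradient of the kernel in the last integral is at most $C\Phi(x-y)/R$. Hence
$$|\partial_n(\Phi*g)-\zeta\,\partial_nu|\le Cu/R .$$
Multiply by $g$ and integrate. Since $\int\zeta^2u^p\partial_nu=-\frac1{p+1}\int\partial_n(\zeta^2)u^{p+1}$, we get
$$\Big|\int g\,\partial_n(\Phi*g)\Big|\le \frac CR\,E(5R).$$
As $g$ is Lipschitz with compact support, Plancherel's formula and Lemma \ref{sign} give
$$
\int\xi_n^2|\xi|^{-\alpha-1}|\hat g|^2\,d\xi\le\frac CR\,E(5R).
$$
Finally, $\int_0^\infty|\hat\psi(r\xi)|^2r^\alpha dr\le C|\xi|^{-\alpha-1}$, and $\psi_r*g=\psi_r*f$ in $B_{2R}$ for $r\le2R$. This proves (\ref{diss}).

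\medskip
\emph{Step 2.} There is a constant $N\ge1$ such that, for all $x$ and $\ell>0$,
\begin{equation}\label{quantum}
u(x)\ge\ell^{-a}\quad\Longrightarrow\quad D_u(x,N\ell)\ge N^{-1}\ell^{-\kappa}.
\end{equation}

Otherwise, after rescaling, there are solutions $u_j$ with $u_j(0)\ge1$ and $D_{u_j}(0,3j)\to0$. Apply (\ref{doubling}) to $u_j$ with $z=0$, and define $v_j$ by (\ref{resc}). Since $\ell_j\le1$ and $\kappa>0$,
$$
D_{v_j}(0,j)=\ell_j^\kappa D_{u_j}(x_j,j\ell_j)\le D_{u_j}(0,3j)\to0 .
$$
By Lemma \ref{compact}, a subsequence converges to a bounded solution $v$ of (\ref{intw}) with $v(0)=1$. By Fatou's lemma, $\partial_n(\psi_r*v^p)=0$ for almost every $r$. So $v$ is independent of $x_n$, which we have seen to be impossible.

\medskip
\emph{Step 3.} Let $\ell\le R/N$. Choose a maximal disjoint family of balls of radius $N\ell$ with centers in $B_R\cap\{u\ge\ell^{-a}\}$. By (\ref{quantum}) it has at most $N\ell^\kappa D_u(0,2R)$ members, and the doubled balls cover this set. Hence
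$$
\big|B_R\cap\{u\ge\ell^{-a}\}\big|\le C\ell^{\,n+\kappa}D_u(0,2R).
$$
Note that $n+\kappa=a(p+1)+1$. Let $0<\varepsilon\le1/N$ and sum over $\ell=2^{-i}\varepsilon R$, $i\ge0$. With (\ref{diss}) this gives
$$
E(R)\le C R^n(\varepsilon R)^{-a(p+1)}+C\varepsilon R\,D_u(0,2R)\le C_\varepsilon R^{1-\kappa}+C\varepsilon E(5R).
$$
Fix $\varepsilon$ with $C\varepsilon\le5^{-n-1}$. Since $E(R)\le CR^n$, iteration yields $E(R)\le CR^{1-\kappa}$. By (\ref{diss}), $D_u(0,2R)\to0$ as $R\to\infty$. Thus $D_u$ vanishes identically, and (\ref{quantum}) forces $u\equiv0$. \epf

\section{Moving Planes for a Skewed Kernel}

In this section $n\ge1$.

\subsection{Monotonicity of the Green's Function}

Let $S$ be the upper half of the unit sphere. Suppose $u=Gf$, and put
\begin{equation}\label{ef}
v(\tau,\theta)=e^{a\tau}u(e^\tau\theta),\qquad F(\tau,\theta)=e^{ap\tau}f(e^\tau\theta),\qquad(\tau,\theta)\in\R\times S .
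\end{equation}
By the homogeneity of $G$,
\begin{equation}\label{cyl}
v(\tau,\theta)=\int_\R\int_SJ(t,\theta,\omega)\,F(\tau+t,\omega)\,d\omega\,dt,
\end{equation}
where
\begin{equation}\label{J}
J(t,\theta,\omega)=e^{(\frac{n-\alpha}2-a)t}\,G(e^{-t/2}\theta,\,e^{t/2}\omega).
\end{equation}
We often omit $\theta$ and $\omega$. Call a positive kernel $J$ {\em admissible} if, for all $\theta$ and $\omega$,

\smallskip
$(J_1)$ \ $J$ is strictly increasing in $t$ for $t<0$;

$(J_2)$ \ $J(t)>J(-t)$ for $t>0$;

$(J_3)$ \ $J(t)\le C+C(|t|+|\theta-\omega|)^{\alpha/2-n}$.

\begin{lem}\label{skew}
Let $J$ be given by (\ref{J}), and let $b=\frac n2-\mu-a$.

(i) If $\mu<\nu$ and $b\ge0$, then $J(t)$ is admissible.

(ii) If $\mu>\nu$ and $-\frac n2\le b\le0$, then $J(-t)$ is admissible.
\end{lem}

\pf Let $x=e^{-t/2}\theta$, $y=e^{t/2}\omega$ and $d=y_n-x_n$. Then
$$
\rho^2=|x-y|^2=2\cosh t-2+|\theta-\omega|^2,\qquad x_n^\mu y_n^\nu=\theta_n^\mu\omega_n^\nu\,e^{(\nu-\mu)t/2}.
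$$
Substitute $q=\sigma x_n^\mu y_n^\nu$ in (\ref{G2}). This gives
\begin{equation}\label{J2}
J(t)=c_0\,\theta_n^\mu\omega_n^\nu\,e^{bt}\int_0^1\frac{d\sigma}{\big(\rho^2+\Psi_\sigma(t)\big)^{n/2}},\qquad\Psi_\sigma(t)=h(q,d)^2-d^2 .
\end{equation}
For fixed $\sigma$, the $t$-derivatives of $q$ and $d$ are $\alpha\eta q/2$ and $(x_n+y_n)/2$. By (\ref{dh}),
$$
\Psi_\sigma'(t)=-\eta\Big\{\big[(2+\eta)X+(2-\eta)Y\big](x_n+y_n)-4XY\Big\}.
$$
Since $\sigma<1$, we have $X<x_n$ and $Y<y_n$. So the expression in braces is at least
$$(2+\eta)X^2+(2-\eta)Y^2>0 .$$

In case (i), $\Psi_\sigma$ is therefore strictly decreasing, and $e^{bt}$ is nondecreasing. Also $\rho$ is even in $t$ and decreasing for $t<0$. Thus (\ref{J2}) gives $(J_1)$ and $(J_2)$. In case (ii) the same statements hold after $t$ is replaced by $-t$.

By (\ref{e0}), $J\le C\rho^{\alpha/2-n}$ for $|t|\le1$ and $J\le Ce^{bt-n|t|/2}$ for $|t|\ge1$. In both cases $|b|\le n/2$, which gives $(J_3)$. \epf

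\subsection{Monotonicity of Solutions}

\begin{thm}\label{planes}
Let $S$ be an open subset of the unit sphere and let $J$ be admissible. Let $v$ be positive and continuous on $\R\times S$ and satisfy (\ref{cyl}) with
$$
F=\chi(\tau)v^p+g .
$$
Here $\chi:\R\to[0,1]$ is nonincreasing, and $g\ge0$ vanishes for $\tau>\lambda_1$. Assume that $v$ is bounded on every half cylinder $\{\tau\ge\lambda\}$, that $v\to0$ as $\tau\to+\infty$, and that $\chi v^{p-1}\le Ce^{-\alpha\tau}$.

Then $v$ is nonincreasing in $\tau$ for $\tau\ge\lambda_1$.
\end{thm}

\pf For $\lambda\ge\lambda_1$ and $r>0$ let
$$
W_\lambda(r,\theta)=v(\lambda+r,\theta)-v(\lambda-r,\theta),\qquad V_\lambda(r,\theta)=F(\lambda+r,\theta)-F(\lambda-r,\theta).
$$
It suffices to show that $W_\lambda\le0$ for all $\lambda\ge\lambda_1$. The hypotheses on $\chi$ and $g$ and the Mean Value Theorem give
\begin{equation}\label{VW}
V_\lambda(r,\theta)\le Ce^{-\alpha(\lambda+r)}\,W_\lambda^+(r,\theta).
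\end{equation}

Split $J=J_0+J_1$, where $J_0(t)=J(-|t|)$. Then $J_0$ is even and strictly decreasing in $|t|$, while $J_1$ is zero for $t<0$ and positive for $t>0$. From (\ref{cyl}),
\begin{align}
W_\lambda(r,\theta)={}&\int_0^\infty\!\!\int_S\big[J_0(r-r')-J_0(r+r')\big]V_\lambda(r',\omega)\,d\omega\,dr'\nonumber\\
&+\int_0^\infty\!\!\int_SJ_1(t)\,V_{\lambda+t}(r,\omega)\,d\omega\,dt .\label{split}
\end{align}
Both kernels are positive. The first term is the usual one. The second involves only the planes $\lambda+t$, which have already been passed when we move from right to left.

By $(J_3)$ there is an exponent $\gamma>1$ such that, uniformly in $r$ and $\theta$,
\begin{equation}\label{Lq}
\int_0^\infty\!\!\int_SJ_0(r-r')^\gamma e^{-\alpha r'}d\omega\,dr'+\int_0^\infty\!\!\int_SJ_1(t)^\gamma e^{-\alpha t}d\omega\,dt\le C .
\end{equation}
Let $\gamma'$ be the conjugate exponent, and let
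$$M(\lambda)=\sup_{\lambda'\ge\lambda}\ \sup_{r,\theta}\,W_{\lambda'}^+(r,\theta)<\infty .$$

\emph{Step 1.} By (\ref{VW})--(\ref{Lq}), $M(\lambda)\le Ce^{-\alpha\lambda}M(\lambda)$. So $M(\lambda)=0$ for large $\lambda$.

\medskip
\emph{Step 2.} Let $\lambda_0=\inf\{\lambda\ge\lambda_1: M(\lambda)=0\}$. By continuity $M(\lambda_0)=0$, and so $V_\lambda\le0$ for all $\lambda\ge\lambda_0$. Suppose that $\lambda_0>\lambda_1$.

We claim that $W_{\lambda_0}<0$ everywhere. If $W_{\lambda_0}(r,\theta)=0$, both integrals in (\ref{split}) vanish. The second shows that $F(\tau+2r,\omega)=F(\tau,\omega)$ for almost all $\tau>\lambda_0-r$ and $\omega$. Since $F\to0$ as $\tau\to\infty$, $F$ vanishes almost everywhere in $\{\tau>\lambda_0\}$. The first shows that $F$ is symmetric about $\tau=\lambda_0$. Hence $F=0$ almost everywhere, which contradicts $v>0$.

Let $\Sigma_\lambda=\{(r,\omega):W_\lambda(r,\omega)>0\}$. By the claim, the continuity of $v$ and dominated convergence,
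$$
\varepsilon(\lambda):=\iint_{\Sigma_\lambda}e^{-\alpha r}\,d\omega\,dr\to0\quad\mbox{ as }\lambda\to\lambda_0 .
$$
Let $\delta>0$ be small and $\lambda_0-\delta\le\lambda\le\lambda_0$. In (\ref{split}), the first integrand can be positive only on $\Sigma_\lambda$, and the second only for $t<\delta$. By (\ref{VW}), (\ref{Lq}) and H\"older's inequality,
$$
W_\lambda\le C\big(\varepsilon(\lambda)^{1/\gamma'}+\delta^{1/\gamma'}\big)M(\lambda_0-\delta).
$$
For small $\delta$ this gives $M(\lambda_0-\delta)\le\frac12M(\lambda_0-\delta)$. So $M(\lambda_0-\delta)=0$, which is impossible by the choice of $\lambda_0$. Therefore $\lambda_0=\lambda_1$. \epf

\section{Existence of Positive Solutions}

\subsection{Blow-up in a Truncated Problem}

\begin{thm}\label{exist}
Let $n\ge1$, $\mu<\nu$ and
\begin{equation}\label{range}
2a+2\mu\le n<2a+\alpha+1 .
\end{equation}
Then (\ref{inth}) has a bounded positive solution which is radial and nonincreasing in $x'$.
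\end{thm}

\pf For $s\ge0$ consider
\begin{equation}\label{aux}
u=\mathcal T_s(u):=G\big(1_{B_2^+}u^p+s\,1_{B_1^+}\big).
\end{equation}
Let $\mathcal C$ be the cone of nonnegative continuous functions on $\overline{B_2^+}$ which are radial and nonincreasing in $x'$. By (\ref{G1}), $G$ is a decreasing function of $|x'-y'|$ for fixed $x_n$ and $y_n$. A convolution of radial nonincreasing functions is radial and nonincreasing, so $\mathcal T_s$ preserves this property. By Lemma \ref{est}, the map $x\mapsto G(x,\cdot)$ is continuous with values in $L^1(B_2^+)$. Hence $(s,u)\mapsto\mathcal T_s(u)$ is a completely continuous map into $\mathcal C$. We extend every fixed point to $\R^n$ by (\ref{aux}).

\medskip
\emph{Step 1. Each nonzero fixed point attains its maximum on the $x_n$-axis in $\overline{B_1^+}$. For $s=0$ there is no nonzero fixed point.}

By (\ref{e0}), $u\le C(1+|x|)^{\mu-n}$. Since $a<n-\mu$, the function $v$ in (\ref{ef}) is bounded and tends to zero as $\tau\to\pm\infty$. By (\ref{range}) and Lemma \ref{skew}(i), Theorem \ref{planes} applies with $\chi=1_{\{\tau<\log2\}}$ and $\lambda_1=0$. So $|x|^au$, and hence $u$, is nonincreasing along rays for $|x|\ge1$. Together with the monotonicity in $x'$, this proves the first assertion. If $s=0$, we may take any $\lambda_1$. Then $v$ is nonincreasing on the whole line and tends to zero at $-\infty$, which is absurd.

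\medskip
\emph{Step 2. The set of all fixed points is unbounded.}

Fix a ball $D\Subset B_1^+$. If $u$ solves (\ref{aux}) and $u_0=\inf_Du$, then $u_0\ge c(u_0^p+s)$. So there is a number $s_0$ such that (\ref{aux}) has no solution for $s\ge s_0$.

Suppose that all fixed points with $0\le s\le s_0$ have norm less than $R$. By homotopy invariance, the fixed point index of $\mathcal T_0$ on $\mathcal C\cap\{\|u\|<R\}$ is zero. Since $\|\mathcal T_0(u)\|\le C\|u\|^p$, its index on $\mathcal C\cap\{\|u\|<r\}$ is one for small $r$. Then $\mathcal T_0$ has a nonzero fixed point, contrary to Step 1.

\medskip
\emph{Step 3. Passage to the limit.}

Take fixed points $u_j$ with parameters $s_j\le s_0$ and with maximum points $x_j$ as in Step 1, such that $\ell_j=u_j(x_j)^{-1/a}\to0$. Let
$$v_j(y)=\ell_j^au_j(x_j+\ell_jy),\qquad T_j=(x_j)_n/\ell_j .$$
Then $v_j\le v_j(0)=1$ and $v_j=G_{T_j}f_j$, where $|f_j-v_j^p|\le s_0\ell_j^{ap}$ in $B_{1/\ell_j}$.

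If $n>\alpha$, Lemma \ref{compact} gives a bounded limit $v=G_T(v^p)$ with $v(0)=1$. By (\ref{dict}), (\ref{range}) and Theorem \ref{whole}, $T$ is finite. So $v(\cdot-Te_n)$ is the required solution.

If $n=1\le\alpha$, use (\ref{dummy}) to regard $v_j$ and $f_j$ as functions on $\R^2$. Lemma \ref{compact} applies there, and so does Theorem \ref{whole}, because $p_1=\infty$. Again $T<\infty$. The limit depends only on the last variable, so it gives a one-dimensional solution. \epf

\subsection{The Proofs of Theorems \ref{m1}, \ref{m2} and \ref{m5}}

\noindent\textbf{Proof of Theorem \ref{m1}.} Let $k$ be the least integer with $k\ge2a+2\mu$. By (\ref{dict}), $1\le k\le n$. Also $k<2a+2\mu+1<2a+\alpha+1$. Theorem \ref{exist} gives a bounded positive solution of (\ref{inth}) in dimension $k$. By (\ref{dummy}) it is a solution in dimension $n$. It is continuous, and it solves (\ref{hpde}) by Proposition \ref{equiv}. \epf

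\noindent\textbf{Proof of Theorem \ref{m2}.} Non-existence is Theorem \ref{whole}. Let $k=n-1>\alpha$ and $p\ge p_k$. By (\ref{marg}), it is enough to find a bounded positive solution of the equation in Proposition \ref{li}. Such solutions are known to exist, but we include the short argument.

For $p=p_k$, take a multiple of $(1+|x|^2)^{(\alpha-k)/2}$, see \cite{CLO, Li}. For $p>p_k$, repeat the proof of Theorem \ref{exist} in $\R^k$, with the Riesz kernel in place of $G$ and with balls in place of half balls. Now $S$ is the whole sphere, and
$$J(t)=c\,e^{bt}(2\cosh t-2\theta\cdot\omega)^{(\alpha-k)/2},\qquad 0<b=\tfrac{k-\alpha}2-a<\tfrac{k-\alpha}2 .$$
This kernel is admissible. The fixed points are $O(|x|^{\alpha-k})$ and $a<k-\alpha$, so Steps 1 and 2 are unchanged. In Step 3, Lemma \ref{compact} with $\mu=\nu$ and $T_j=\infty$ gives the solution. \epf

\noindent\textbf{Proof of Theorem \ref{m5}.} Let $\mathfrak m$ be the symbol of $\mathcal L$. For every unit vector $e$ we have $|\arg\mathfrak m(e)|<\pi\alpha/2$. For $\alpha=1$ this says that $\mathrm{Re}\,\mathfrak m(e)>0$. For $\alpha<1$, homogeneity gives
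$$\mathfrak m(e)=\int(1-e^{-iz\cdot e})K(z)\,dz=c_+e^{i\pi\alpha/2}+c_-e^{-i\pi\alpha/2},\qquad c_\pm>0 .$$
Since $\mathfrak m$ is not real and $\mathfrak m(-e)=\overline{\mathfrak m(e)}$, we can choose $e$ with $\arg\mathfrak m(e)<0$. Rotate so that $e=e_n$, and define $\mu,\nu$ by
$$\mu+\nu=\alpha,\qquad \tfrac\pi2(\mu-\nu)=\arg\mathfrak m(e_n).$$
Then $0<\mu<\nu<1$ and $\mu<\frac12$. On the $\xi_n$-axis, $\mathfrak m=|\mathfrak m(e_n)|\,m$. So for a test function $\varphi$, the integrable functions $\mathcal L^*\varphi$ and $|\mathfrak m(e_n)|L^*\varphi$ have the same integrals over horizontal hyperplanes. That is, $\mathcal L=|\mathfrak m(e_n)|L$ on bounded functions of $x_n$.

For $p\ge\frac{1+2\nu}{1-2\mu}$, condition (\ref{range}) holds in dimension one. By (\ref{dummy}) and Proposition \ref{equiv}, a constant multiple of the solution from Theorem \ref{exist} solves the problem. For $(-\Delta)^{1/2}+\beta\cdot\nabla$ we have $\mathfrak m(e)=1+i\beta\cdot e$. Hence $1-2\mu=\frac2\pi\arctan|\beta\cdot e|$, which gives the stated range. \epf

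\section{A Priori Estimates and Non-existence in $\R^n_+$}

In this section $n\ge3$.

\begin{lem}\label{mass}
Every solution of (\ref{inth}) satisfies
$$
\int_{B_R^+}y_n^\nu\,u^p(y)\,dy\le CR^{\,n-\mu-a},\qquad R>0 .
$$
In particular, $u\equiv0$ if $a>n-\mu$. If $a>1-\mu$, no positive solution satisfies $u(y)\ge u(0,y_n)$ for all $y$ with $y_1<0$.
\end{lem}

\pf Let $u_R$ be the infimum of $u$ over $B_R(2Re_n)$. By (\ref{e1}),
$$
u_R\ge cR^\alpha u_R^p\qquad\mbox{and}\qquad u_R\ge cR^{\mu-n}\int_{B_R^+}y_n^\nu u^p .
$$
The first inequality gives $u_R\le CR^{-a}$, and the second then gives the estimate. Under the last hypothesis of the lemma, the integral would be at least $cR^{n-1}$ for large $R$. \epf

\subsection{The Proof of Theorem \ref{m3}}

By (\ref{dict}), condition (\ref{range}) holds. Let $U$ be the solution given by Theorem \ref{exist}. Since $p<p_n$ and $n\ge3$, we have $a>\frac{n-\alpha}2>1-\mu$.

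\medskip
\emph{Step 1.} We show that $U(x)\le C|x|^{-a}$.

Otherwise there are points $z_j$ with $|z_j|\ge4j\,U(z_j)^{-1/a}$. Apply (\ref{doubling}) at $z_j$. Then $|x_j|\ge2j\ell_j$, and a subsequence of the functions (\ref{resc}) converges to a bounded $v=G_T(v^p)$ with $v(0)=1$. By Theorem \ref{whole}, $T<\infty$. So $(x_j)_n/\ell_j$ is bounded and $R_j=|x_j'|/\ell_j\to\infty$.

By the symmetry of $U$ we may assume that $x_j'$ points in the direction $e_1$. Then $v_j(y)$ is a nonincreasing function of $|y'+R_je_1|$ for each $y_n$. If $y_1<0$, then $|y'+R_je_1|<R_j$ for large $j$. Hence $v(y)\ge v(0,y_n)$ for $y_1<0$, which contradicts Lemma \ref{mass}.

\medskip
\emph{Step 2.} Let $U_j(x)=j^aU(jx)$. These functions solve (\ref{hpde}), and $\sup_\Omega U_j\to\infty$. By Step 1, $U_j\le C$ outside $B_1^+$, with $C$ independent of $j$. Put
$$
g_j(x)=\E_x\,U_j(Z_{\tau_\Omega}),\qquad u_j=U_j-g_j .
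$$
Then $0\le g_j\le C$, $u_j=0$ outside $\Omega$, and $\sup_\Omega u_j\to\infty$. Since $\Omega$ is bounded, $\tau_\Omega$ is finite almost surely. Letting $t\to\infty$ in (\ref{dynkin}), we obtain
$$
u_j(x)=\E_x\int_0^{\tau_\Omega}(u_j+g_j)^p(Z_s)\,ds>0,\qquad x\in\Omega .
$$
This proves Theorem \ref{m3}. \epf

\subsection{The Proof of Theorem \ref{m4}}

(i) Here $a\ge\frac n2-\mu$. Since $\mu-\nu<1$, this implies $2a+\alpha>n-1$, so Theorem \ref{whole} applies. Suppose that (\ref{inth}) has a positive solution. By (\ref{doubling}), Lemma \ref{compact} and Theorem \ref{whole}, it then has a bounded positive solution $u$. By Lemma \ref{mass}, $a\le n-\mu$. So the hypotheses of Lemma \ref{skew}(ii) hold.

Let $z\in\partial\R^n_+$ and $v(\tau,\theta)=e^{-a\tau}u(z+e^{-\tau}\theta)$. This function satisfies (\ref{cyl}) with kernel $J(-t)$ and $F=v^p$, and $v\le Ce^{-a\tau}$. Theorem \ref{planes} applies with $\chi\equiv1$, $g=0$ and any $\lambda_1$. Hence $r^au(z+r\theta)$ is nondecreasing in $r$.

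Fix $x\in\R^n_+$ and a horizontal vector $e$, and take $z=(x',0)-Re$. Comparing the points $x$ and $z+(1+\frac1R)(x-z)$, we get
$$
\Big(1+\frac1R\Big)^au\Big(x+e+\frac{x_n}Re_n\Big)\ge u(x).
$$
Letting $R\to\infty$ gives $u(x+e)\ge u(x)$. Since $x$ and $e$ are arbitrary, $u$ depends only on $x_n$. This contradicts Lemma \ref{mass}, because $a\ge\frac n2-\mu>1-\mu$.

\medskip
(ii) Suppose that positive solutions exist for parameters $\mu_j\to\alpha/2$. By (\ref{doubling}) and Lemma \ref{compact}, there is a bounded positive solution of (\ref{intw}) or of (\ref{inth}) with $\mu=\nu$. The first case is excluded by Proposition \ref{li}. In the second case, Proposition \ref{equiv} gives a bounded positive solution of (\ref{hpde}) for $(-\Delta)^{\alpha/2}$. For $n\ge3$ and $1<p\le p_n$ no such solution exists, by \cite[Corollary 3]{CFY}; see also \cite{FW}. \epf

\end{document}
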